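\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Paths, principal minors, and pole order]{Paths, principal minors, and pole order: a short proof of a theorem of Beare and Toda}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beare and Toda have shown that, under suitable conditions, the order of a real pole of the inverse of a holomorphic Metzler matrix function is the largest number of basic classes in a chain. Their theorem extends the Rothblum index theorem and accounts for Erlang-like tails in random growth models. We give a short proof of the full theorem. Cramer's rule writes each entry of the inverse as a sum over paths, and every basic class met by a path contributes one simple zero to the denominator of its term. The only matrix theory we assume, beyond elementary properties of determinants, is the Perron--Frobenius theorem.
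\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns a theorem on matrices that arose in the economic study of random growth. In the models of \cite{BeareSeoToda2022,BeareToda2022}, the log-wealth of an agent accumulates light-tailed increments, with a law governed by a finite Markov chain, until it is stopped or reset. The resulting random variable $X$ has a Laplace transform of the form
\begin{equation}\label{eq:Laplace}
	\E(\e^{zX})=-v^\top A(z)^{-1}w.
\end{equation}
Here $v$ and $w$ are nonnegative vectors, and $A(z)$ is a holomorphic matrix function whose off-diagonal entries are nonnegative for real $z$. If the transform has a pole of order $d$ at its right abscissa of convergence $\alpha>0$, then a Tauberian theorem \cite{GrahamVaaler1981,Nakagawa2007} places $\Pr(X>x)$ between two positive multiples of $x^{d-1}\e^{-\alpha x}$ for large $x$. Beare and Toda \cite[Theorem 3.1]{BeareToda2024} showed how to read $d$ from the class structure of $A(\alpha)$. We restate their result as Theorem \ref{thm:main}.

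The proof in \cite{BeareToda2024}, which is the only earlier proof of the full theorem known to us, has two stages. The first treats an irreducible matrix. It uses continuity of the Perron vector to differentiate the Perron root, and then obtains a simple pole and its residue from Keldysh's theorem. The second expands the inverse of a block triangular matrix into products of blocks and inverse blocks. These products are sorted into four types, and the signs of the leading ones are found from the first stage and from a theorem on inverses of stable Metzler matrices.

Our contribution is a simpler proof, which rests on the scalar identity
\begin{equation}\label{eq:intro}
	-v^\top A(z)^{-1}w=\sum_P\omega_P(z)\prod_{\gamma\text{ met by }P}\frac{\Delta_{\gamma\setminus P}(z)}{\Delta_\gamma(z)}.
\end{equation}
In this formula $P$ runs over sequences of distinct indices, $\omega_P$ is a product of entries of $v$, $A$ and $w$, the sets $\gamma$ are classes of $A(\alpha)$, and $\Delta_S$ is the principal minor of $-A$ indexed by $S$. Every numerator $\Delta_{\gamma\setminus P}$ is positive at $\alpha$. A denominator $\Delta_\gamma$ has a simple zero at $\alpha$ if $\gamma$ is basic, and is positive there otherwise. The order of the pole is thus found by counting denominators. We do not need Keldysh's theorem, perturbation of eigenvectors, the sign of the inverse of a stable Metzler matrix, or block inversion. All three assertions of the theorem come from one limit in \eqref{eq:intro}, which also gives the leading Laurent coefficient.

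Section \ref{sec:irreducible} establishes the two facts about minors just mentioned. Section \ref{sec:general} proves the theorem and recalls how it yields the Rothblum index theorem \cite{Rothblum1975}. Section \ref{sec:application} returns briefly to random growth.

Our tools are classical. The expansion of a cofactor over paths is a form of Mason's gain formula \cite{Mason1956}; see \cite{Maybee1989} for a systematic account. Jones and West \cite{JonesWest2005} used it to decompose covariances in Gaussian graphical models, and Roverato and Castelo \cite{RoveratoCastelo2020} observed that the path terms are positive when the inverse covariance matrix has nonpositive off-diagonal entries. Our use of minors in Section \ref{sec:irreducible} adapts a textbook proof that the Perron root is simple \cite[ch.~XIII]{Gantmacher1959}. The idea of ruling out cancellation by showing that all leading terms share a sign is present in \cite{BeareToda2024}. What we add is the observation that factoring the path expansion over classes reduces the whole theorem to a count of zeros of scalar functions.

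The affine case $A(z)=B-zI$ has a large literature, surveyed in \cite{Schneider1986}. Closest to our subject are two treatments by means of resolvents. F\"orster and Nagy \cite{ForsterNagy2000} deduce the Rothblum index theorem from Laurent expansions for triangular operator matrices. Lu and Stachurski \cite{LuStachurski2026} expand the resolvent of a Metzler matrix over paths of classes in a study of long-run asset prices. Both work with resolvents of diagonal blocks, where we work with minors.

\section{The irreducible case}\label{sec:irreducible}

We begin by fixing notation. Let $V=\{1,\dots,N\}$ and let $B$ be an $N\times N$ matrix. For $S,T\subseteq V$, the submatrix of $B$ with rows in $S$ and columns in $T$ is written $B_{S,T}$. The \emph{spectral abscissa} $\zeta(B)$ is the largest real part of an eigenvalue of $B$. We call $B$ \emph{Metzler} if it is real and $B_{m,n}\geq0$ whenever $m\neq n$.

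The directed graph $G(B)$ has vertex set $V$, and an edge $(m,n)$ whenever $m\neq n$ and $B_{m,n}\neq0$. A \emph{walk} in $G(B)$ is a finite nonempty sequence of vertices in which each consecutive pair is an edge. We call $B$ \emph{irreducible} if there is a walk from every vertex to every vertex. In particular, all $1\times1$ matrices are irreducible.

A matrix function is holomorphic when its entries are. Given such a function $A(z)$, we put
\begin{equation*}
	\Delta_S(z)\coloneqq\det\big(-A_{S,S}(z)\big),\qquad S\subseteq V,
\end{equation*}
an empty determinant being equal to one. Each $\Delta_S$ is holomorphic. The following proposition is all we need to know about irreducible matrices.

\begin{proposition}\label{prop:minors}
	Let $A(z)$ be an $N\times N$ matrix function that is holomorphic near a real point $\alpha$ and Metzler for real $z$. Suppose that $A(\alpha)$ is irreducible and that $\zeta(A(\alpha))\leq0$.
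	\begin{enumerate}[label=\upshape(\alph*)]
		\item $\Delta_S(\alpha)>0$ for every proper subset $S$ of $V$. If $\zeta(A(\alpha))<0$ then also $\Delta_V(\alpha)>0$.\label{en:positive}
		\item If $\zeta(A(\alpha))=0$, and the function $s\mapsto\zeta(A(s))$ of a real variable has a one-sided derivative $\kappa$ at $\alpha$, then\label{en:simple}
		\begin{equation*}
			\Delta_V(\alpha)=0\quad\text{and}\quad\Delta_V'(\alpha)=-\kappa\sum_{n\in V}\Delta_{V\setminus\{n\}}(\alpha).
		\end{equation*}
	\end{enumerate}
\end{proposition}

The proof takes one ingredient from the literature.

\begin{lemma}[Perron--Frobenius]\label{lem:PF}
	If $B$ is an $N\times N$ Metzler matrix then $\zeta(B)$ is an eigenvalue of $B$. If $B$ is also irreducible then $\zeta(B_{S,S})<\zeta(B)$ for every nonempty proper subset $S$ of $V$.
\end{lemma}

For nonnegative $B$ see Theorem 1.1 and Corollary 1.6 in \cite[ch.~2]{BermanPlemmons1994}. Adding a multiple of the identity gives the Metzler case.\footnote{The strict inequality follows quickly from the usual statement about eigenvectors. Put $\mu=\zeta(B_{S,S})$, and let $x$ be a nonnegative eigenvector of $B_{S,S}$ for $\mu$, extended by zeros to $V$. The vector $Bx-\mu x$ is zero on $S$ and nonnegative off $S$. Irreducibility provides an edge $(m,n)$ with $x_m=0<x_n$, so its $m$-th entry is positive. Multiplying by a positive left eigenvector $y$ of $B$ for $\zeta(B)$ gives $(\zeta(B)-\mu)y^\top x>0$.}

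\begin{proof}[Proof of Proposition \ref{prop:minors}]
	If $B$ is a real square matrix with $\zeta(B)<0$, then the real monic polynomial $\det(\lambda I-B)$ has no root in $[0,\infty)$, and so $\det(-B)>0$. Together with Lemma \ref{lem:PF}, this proves \ref{en:positive}.

	For \ref{en:simple}, write the characteristic polynomial in terms of principal minors:
	\begin{equation*}
		\det(\lambda I-A(s))=\Delta_V(s)+\lambda\sum_{n\in V}\Delta_{V\setminus\{n\}}(s)+O(\lambda^2)\quad\text{as }\lambda\to0,
	\end{equation*}
	uniformly for real $s$ near $\alpha$. By Lemma \ref{lem:PF} the left-hand side is zero when $\lambda=\zeta(A(s))$. Taking $s=\alpha$ gives $\Delta_V(\alpha)=0$. As $s\to\alpha$ from the side on which the derivative exists, we have $\zeta(A(s))=\kappa(s-\alpha)+o(|s-\alpha|)$. Substituting this for $\lambda$, dividing by $s-\alpha$ and passing to the limit gives the formula for $\Delta_V'(\alpha)$.
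\end{proof}

\section{The general case}\label{sec:general}

We now apply Proposition \ref{prop:minors} to the diagonal blocks of a matrix that may be reducible.

\subsection{Classes, chains, and paths}\label{sec:terminology}

Our terminology for classes follows \cite{BeareToda2024,Rothblum1975}. Let $B$ be an $N\times N$ Metzler matrix. Its \emph{classes} are the vertex sets of the strongly connected components of $G(B)$, so that $B_{\gamma,\gamma}$ is irreducible for each class $\gamma$. We write $\gamma\preceq\delta$ if some walk starts in the class $\gamma$ and ends in the class $\delta$, and $\gamma\prec\delta$ if in addition $\gamma\neq\delta$. The relation $\preceq$ is a partial order. Listing the classes in an order compatible with $\preceq$ makes $B$ block upper triangular, whence $\zeta(B)=\max_\gamma\zeta(B_{\gamma,\gamma})$. The classes attaining this maximum are called \emph{basic}.

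A \emph{chain} is a nonempty sequence of classes $\gamma_1\prec\dots\prec\gamma_\ell$, and its \emph{length} is the number of its members that are basic. Given nonnegative vectors $v,w\in\mathbb R^N$, we call the chain \emph{admissible} if $v_m>0$ for some $m\in\gamma_1$ and $w_n>0$ for some $n\in\gamma_\ell$.

By a \emph{path} from $m$ to $n$ we mean any sequence $P=(p_0,\dots,p_k)$ of distinct elements of $V$ with $k\geq0$, $p_0=m$ and $p_k=n$. A path is not required to follow the edges of any graph. We use the same letter for a path and for the set of its elements. For any complex $N\times N$ matrix $B$ we put
\begin{equation*}
	B_P\coloneqq B_{p_0,p_1}B_{p_1,p_2}\cdots B_{p_{k-1},p_k},
\end{equation*}
with $B_P=1$ if $k=0$. Thus $B_P\neq0$ exactly when $P$ is a walk in $G(B)$.

\subsection{Main result}\label{sec:main}

If $A(z)$ is holomorphic on a connected open set and $\det A(z)$ is not identically zero, then the entries of $A(z)^{-1}$ are meromorphic by Cramer's rule. The order of a pole of $A(z)^{-1}$ is the largest order of that pole among the entries. The following is Theorem 3.1 of \cite{BeareToda2024}, with the same hypotheses and conclusions.

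\begin{theorem}[Beare--Toda]\label{thm:main}
	Let $A:\Omega\to\mathbb C^{N\times N}$ be holomorphic on a connected open set $\Omega\subseteq\mathbb C$, with $\det A(z)$ not identically zero. Fix a real point $\alpha\in\Omega$ and nonnegative vectors $v,w\in\mathbb R^N$. Suppose that the following conditions hold, where classes and chains are those of $A(\alpha)$.
	\begin{enumerate}[label=\upshape(\roman*)]
		\item The matrix $A(s)$ is Metzler whenever $s\in\Omega$ is real.\label{en:Metzler}
		\item $\zeta(A(\alpha))=0$.\label{en:zero}
		\item The block $A_{\gamma,\delta}(z)$ is identically zero for all classes $\gamma,\delta$ with $\gamma\npreceq\delta$.\label{en:classes}
		\item There is a sign $\eta\in\{-1,1\}$ such that, for each basic class $\gamma$, the function $s\mapsto\zeta(A_{\gamma,\gamma}(s))$ of a real variable has a left or right derivative $\kappa_\gamma$ at $\alpha$ with $\eta\kappa_\gamma>0$.\label{en:sign}
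	\end{enumerate}
	Then:
	\begin{enumerate}[label=\upshape(\alph*)]
		\item $A(z)^{-1}$ has a pole at $\alpha$, whose order is the greatest length of a chain.\label{en:a}
		\item If some admissible chain has positive length, then $v^\top A(z)^{-1}w$ has a pole at $\alpha$, whose order is the greatest length of an admissible chain.\label{en:b}
		\item Otherwise $v^\top A(z)^{-1}w$ has a removable singularity at $\alpha$.\label{en:c}
	\end{enumerate}
\end{theorem}

We will use the classical path expansion of the adjugate matrix \cite{Mason1956,Maybee1989}. We include its proof.

\begin{lemma}[Path expansion]\label{lem:paths}
	For every complex $N\times N$ matrix $B$ and all $m,n\in V$,
	\begin{equation*}
		\adj(-B)_{m,n}=\sum_{P}B_P\det\big(-B_{V\setminus P,V\setminus P}\big),
	\end{equation*}
	where the sum is over the paths from $m$ to $n$.
\end{lemma}

\begin{proof}
	The left-hand side is the determinant of $-B$ with row $n$ replaced by the $m$-th unit row vector. In its expansion over permutations $\sigma$, only those with $\sigma(n)=m$ contribute. Such a permutation consists of a cycle $m=p_0\mapsto\cdots\mapsto p_k=n\mapsto m$, which specifies a path $P$, and an arbitrary permutation of $V\setminus P$. The cycle has sign $(-1)^k$, and its entries have product $(-1)^kB_P$. Summing over the permutations of $V\setminus P$ gives the remaining determinant.
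\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $d$ be the greatest length of an admissible chain, with $d=0$ if there is none. For a path $P$ from $m$ to $n$, put $\omega_P(z)\coloneqq v_mA_P(z)w_n$, and let $b(P)$ be the number of basic classes that $P$ meets.

	By \ref{en:classes}, listing the classes in an order compatible with $\preceq$ makes $A(z)$ and all its principal submatrices block upper triangular. Hence $\Delta_S=\prod_\gamma\Delta_{S\cap\gamma}$ for every $S\subseteq V$. Apply Cramer's rule and Lemma \ref{lem:paths}, and cancel the factors belonging to classes that $P$ does not meet. Wherever $A(z)$ is nonsingular, we obtain
	\begin{equation}\label{eq:identity}
		-v^\top A(z)^{-1}w=\sum_P\omega_P(z)\frac{\Delta_{V\setminus P}(z)}{\Delta_V(z)}=\sum_P\omega_P(z)\prod_{\gamma:\,\gamma\cap P\neq\emptyset}\frac{\Delta_{\gamma\setminus P}(z)}{\Delta_\gamma(z)},
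	\end{equation}
	the sums being over the finite set of all paths.

	Put $t=\eta(\alpha-z)$. By \ref{en:Metzler} and \ref{en:zero}, Proposition \ref{prop:minors} applies to each block $A_{\gamma,\gamma}(z)$. In the product in \eqref{eq:identity}, each $\gamma\setminus P$ is a proper subset of $\gamma$, so every numerator is positive at $\alpha$. So is $\Delta_\gamma$ when $\gamma$ is not basic. When $\gamma$ is basic, \ref{en:sign} gives
	\begin{equation*}
		\lim_{z\to\alpha}\frac{\Delta_\gamma(z)}{t}=\eta\kappa_\gamma\sum_{n\in\gamma}\Delta_{\gamma\setminus\{n\}}(\alpha)>0.
	\end{equation*}
	There are therefore constants $c_P>0$ such that
	\begin{equation}\label{eq:asymptotic}
		-v^\top A(z)^{-1}w=\sum_P\omega_P(z)\,\big(c_P+o(1)\big)\,t^{-b(P)}\quad\text{as }z\to\alpha.
	\end{equation}

	If $\omega_P$ is not identically zero, then by \ref{en:classes} the classes met by $P$, in the order in which they are met, form an admissible chain. Thus $b(P)\leq d$ for every such path, and \eqref{eq:asymptotic} yields
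	\begin{equation}\label{eq:limit}
		-\lim_{z\to\alpha}t^d\,v^\top A(z)^{-1}w=\sum_{P:\,b(P)=d}\omega_P(\alpha)\,c_P.
	\end{equation}
	When $d=0$, the existence of this finite limit proves \ref{en:c}.

	Now let $d\geq1$. Every term on the right of \eqref{eq:limit} is nonnegative, so \ref{en:b} will follow if one term is positive. An admissible chain of length $d$ gives a walk in $G(A(\alpha))$ that starts at some $m$ with $v_m>0$, meets at least $d$ basic classes, and ends at some $n$ with $w_n>0$. Let $P$ be a shortest walk with these properties. It repeats no vertex, because the segment between two visits to a vertex lies within the class of that vertex and could be cut out. So $P$ is a path with $\omega_P(\alpha)>0$ and $b(P)\geq d$, and hence with $b(P)=d$. This proves \ref{en:b}.

	Finally, let $v$ and $w$ range over the unit coordinate vectors. Then $v^\top A(z)^{-1}w$ ranges over the entries of $A(z)^{-1}$, and every chain is admissible for some choice. Since a basic class exists, \ref{en:a} follows from \ref{en:b} and \ref{en:c}.
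\end{proof}

To see the argument in a small case, take $\alpha=0$ and
\begin{equation*}
	A(z)=\begin{bmatrix}z-1&1&z^2\\1&-1&1\\0&0&z\end{bmatrix}.
\end{equation*}
The classes are $\{1,2\}\prec\{3\}$. Both are basic, and $\Delta_{\{1,2\}}(z)=\Delta_{\{3\}}(z)=-z$, while $\Delta_{\{2\}}(z)=1$. The paths from $1$ to $3$ are $(1,2,3)$ and $(1,3)$, so \eqref{eq:identity} reads
\begin{equation*}
	-\big(A(z)^{-1}\big)_{1,3}=1\cdot\frac{1}{(-z)(-z)}+z^2\cdot\frac{1}{(-z)(-z)}=\frac{1}{z^2}+1.
\end{equation*}
The first path is a walk in $G(A(0))$ and produces the double pole. The second is not, and contributes zero to \eqref{eq:limit}.

Examples in \cite[Section 3.2]{BeareToda2024} show that neither \ref{en:classes} nor \ref{en:sign} may be omitted, and that the derivatives in \ref{en:sign} cannot be allowed to differ in sign. The proof displays the purpose of each requirement. Condition \ref{en:classes} makes the minors factor and confines the contributing paths to chains. Nonzero derivatives make the zeros of the denominators simple. Their common sign makes all the constants $c_P$ positive.

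\subsection{The Rothblum index theorem}\label{sec:Rothblum}

The \emph{index} of an eigenvalue of a matrix $B$ is the size of its largest Jordan block, which is also its order as a pole of $(B-zI)^{-1}$. Beare and Toda observed that their theorem contains the following result of \cite{Rothblum1975}. We have not used that result, so the argument above proves it as well.

\begin{theorem}[Rothblum]\label{thm:Rothblum}
	If $B$ is Metzler then the index of the eigenvalue $\zeta(B)$ is the greatest length of a chain of classes of $B$.
\end{theorem}

\begin{proof}
	Take $A(z)=B-zI$ and $\alpha=\zeta(B)$. The matrices $A(\alpha)$ and $B$ have the same graph and the same basic classes. Conditions \ref{en:Metzler}--\ref{en:classes} of Theorem \ref{thm:main} are immediate, and \ref{en:sign} holds with $\eta=-1$ because $\zeta(A_{\gamma,\gamma}(s))=\zeta(B_{\gamma,\gamma})-s$. Apply part \ref{en:a}.
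\end{proof}

\section{Application to random growth models}\label{sec:application}

The tail estimates in Theorems 4.1 and 4.2 of \cite{BeareToda2024} are obtained by applying Theorem \ref{thm:main} to the transform \eqref{eq:Laplace} and then invoking the Tauberian theorem. Our proof can be substituted there without other changes. For the upper tail the hypotheses are verified in \cite{BeareToda2024} with $\eta=1$, so the right-hand side of \eqref{eq:limit} is the coefficient of $(\alpha-z)^{-d}$ in the Laurent expansion of the transform.

The example that ends Section 4.1 of \cite{BeareToda2024} makes \eqref{eq:identity} concrete. The Markov chain starts in state $1$ and moves from $n$ to $n+1$ at rate $\theta_n>0$ for $n<N$. In state $n$, log-wealth is a Brownian motion with drift $\mu_n$ and variance $\sigma_n^2>0$, and is stopped at rate $\lambda_n\geq0$, where $\lambda_N>0$. Put $\theta_N=0$ and
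\begin{equation*}
	g_n(z)=\theta_n+\lambda_n-\mu_nz-\tfrac12\sigma_n^2z^2.
\end{equation*}
Then $A(z)$ is upper bidiagonal, with diagonal entries $-g_n(z)$ and superdiagonal entries $\theta_n$. The vector $v$ is the first unit coordinate vector, and $w=(\lambda_1,\dots,\lambda_N)^\top$. Only the paths $(1,2,\dots,n)$ contribute to \eqref{eq:identity}, so
\begin{equation*}
	\E(\e^{zX})=\sum_{n=1}^N\frac{\theta_1\cdots\theta_{n-1}\lambda_n}{g_1(z)\cdots g_n(z)},\qquad 0<\Re(z)<\alpha,
\end{equation*}
where $\alpha$ is the smallest positive zero of $g_1\cdots g_N$. The Erlang shape parameter is the number of the $g_n$ that vanish at $\alpha$. Identity \eqref{eq:identity} shows that the general model can be handled by the same count, with the ratio $\Delta_{\gamma\setminus P}/\Delta_\gamma$ in place of $1/g_n$.

\end{document}
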